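# Extreme singular values and spectral transitions for sums of products of Gaussian random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sum of $m$ independent products, each of $N$ real Gaussian matrices of size $n\times n$, when $m,n\to\infty$ and $N/n$ is bounded below. No other relation between the parameters is imposed. Huang and Hanin related the largest singular value to a random energy model and located it up to factors that grow with $n$ and $m$, under two growth conditions which they conjectured could be weakened. We remove both conditions and determine the largest singular values up to a factor $1+o(1)$. Either they stick to the edge of a Marchenko–Pastur law, or they detach and follow Poisson statistics. The transition lies at $\sqrt{\ln m}\approx\sqrt{N/n}+\sqrt{\ln n}$. The spectral density has a separate transition, at $\ln m\approx N/n+\ln n$, to a law built from a free stable distribution. The main tool is a sharp formula for the upper tail of the norm of one product. The mutual information of a channel with parallel scattering paths serves as an example.

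## 1 Introduction

Products of random matrices describe signals that pass through many random layers, as in disordered conductors, wireless channels and neural networks. For a single product of $N$ matrices of size $n$ the relevant parameter is $\tau=N/n$. As $\tau$ grows, the largest singular value crosses over from random matrix statistics to log-normal fluctuations [1, 2], see also [3, 4] for real matrices.

If the signal can take $m$ independent routes, the product is replaced by a sum of products. Averaging then competes with the large fluctuations of each term. For scalars this is the random energy model [5], whose limit laws are well understood [6–8]. For matrices, sums of products were studied at fixed $m$ and $N$ in [9].

The limit in which all three parameters grow was recently taken up by Huang and Hanin [10]. For the matrix $X$ defined in eq. (2.1) they compare $2\ln s_1(X)$ with the free energy $-(\sqrt\tau-\sqrt{\ln m})_+^2$ of a random energy model. Their error always contains a term of order $\ln n$. When $\tau\gtrsim\ln m$ it also contains a term of order $\sqrt\tau(\ln m)^{1/4}$, and they assume $\ln m=o(N^{1/3})$ and $N=o(n^3)$. They conjecture that these two conditions can be improved. In the high temperature phase $\ln m>\tau$ their results do not decide whether $s_1(X)$ stays bounded, and they give no limit law in either phase.

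Our aim is to settle these questions whenever $\tau$ is bounded below. The answer is the trichotomy (4.6), and its consequence (4.7) for the exponent. It exhibits a phase in which the spectral density is that of a single Gaussian matrix while the largest singular values diverge.

The proof rests on the upper tail of the norm of one product. Precise large deviations at fixed $n$ are known [11], and so is the right tail of the limiting law for complex matrices at fixed $\tau$ [12]. Here we need a formula that is uniform in $n$, $N$ and the height of the tail. We obtain it by combining Newman's triangular reduction [13] with the tilting method of Bahadur and Rao [14]. As in [3, 10] we compare the norm with the growth of one vector, but we keep the overlap with the top singular vector exactly.

The paper is organised as follows. Section 2 reduces the problem to the singular values of the individual products, and section 3 computes their tail. Section 4 derives the largest singular values and the spectral density of the sum. Section 5 contains the application and section 6 our conclusions. Gaussian inequalities and estimates for Gamma functions are collected in two appendices.

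## 2 Reduction to a weighted sum of rank one matrices

Let $G_{i,\ell}$ be independent $n\times n$ matrices with independent $\mathcal N(0,1/n)$ entries, and let $s_1(X)\ge s_2(X)\ge\dots$ be the singular values of
$$X=\frac1{\sqrt m}\sum_{i=1}^m G_{i,N}\cdots G_{i,1}.\tag{2.1}$$
Unless stated otherwise we assume that, for a fixed $\varepsilon>0$,
$$n\to\infty,\qquad m\to\infty,\qquad \tau=N/n\ge\varepsilon .\tag{2.2}$$
Constants $c,C>0$ depend only on $\varepsilon$. The index $k$ is fixed, and we pass to subsequences whenever convenient.

Each term of eq. (2.1) contains an inner product $P_i=G_{i,N-1}\cdots G_{i,2}$ of $L=N-2$ factors. We insert its singular value decomposition and absorb the two orthogonal matrices into $G_{i,N}$ and $G_{i,1}$. Let $w_1\ge w_2\ge\dots\ge w_{mn}$ be the squared singular values of all the $P_i$, pooled and divided by $m$. We call them weights, and those of one $P_i$ a block. Then
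$$X=\sum_j\sqrt{w_j}\,g_jh_j^T,\tag{2.3}$$
where $g_j,h_j$ are independent $\mathcal N(0,I/n)$ vectors, independent of the weights. The singular values of $X$ have the law of those of $G\Sigma^{1/2}$, with one further Gaussian matrix $G$ and $\Sigma=\sum_jw_jh_jh_j^T$. We write
$$W_k=\frac1n\sum_{j\ge k}w_j,\qquad W=W_1,\qquad \mathbb E W=1.\tag{2.4}$$

### 2.1 Singular values for given weights

In this subsection the weights are deterministic. We need two estimates. The first holds uniformly in the weights:
$$s_k(X)=\sqrt{w_k}+O_P\big(\sqrt{W_k}\big).\tag{2.5}$$

For the upper bound we drop the first $k-1$ terms of eq. (2.3). We apply eq. (A.2) first to the $h_j$ and then to the $g_j$.

For the lower bound let $X_k$ be the sum of the first $k$ terms. Let $U,V$ be orthonormal bases for the spans of $g_1,\dots,g_k$ and of $h_1,\dots,h_k$. We have $s_k(U^TX_kV)\ge\sqrt{w_k}(1-O_P(n^{-1/2}))$, while $\mathbb E\|U^T(X-X_k)V\|_{HS}^2\le k^2W_k/n$. Since $w_k/n\le W_k$, eq. (2.5) follows.

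The second estimate assumes
$$W\to1,\qquad \frac1n\sum_jw_j^2\to0,\qquad w_1=O(1),\tag{2.6}$$
and states that
$$s_k(X)-f(w_k)\to0\ \text{ in probability},\qquad f(w)=\begin{cases}\sqrt w+1/\sqrt w,&w>1,\\ 2,&w\le1.\end{cases}\tag{2.7}$$

To see this fix $\delta>0$. The weights above $\delta$ are $o(n)$ in number and contribute $o(1)$ to $W$. The Gram matrix of their vectors $h_j$ is thus $I+o_P(1)$ in norm. By eq. (A.3) the remaining part of $\Sigma$ is within $C\sqrt\delta+o_P(1)$ of $I$. Letting $\delta\to0$, the $j$-th eigenvalue of $\Sigma$ is $1+w_j+o_P(1)$, uniformly in $j\le n$.

The singular values of $G\Sigma^{1/2}$ increase with $\Sigma$. For the lower bound we keep only the first $k$ spikes. With finitely many spikes $1+w_j$ in the square case, the $k$-th singular value converges to $f(\lim w_k)$ by the theorem of Baik and Silverstein [15].

For the upper bound we remove the top $k-1$ eigendirections. The remaining eigenvalues are at most $1+\delta+w_k+o_P(1)$, and all but $o(n)$ of them are at most $1+\delta+o_P(1)$. In eq. (A.1) let $t$ be the norm of the component of $x$ along the latter directions. As $\delta\to0$ the bound becomes $\max_{0\le t\le1}\big(\sqrt{1+w_k(1-t^2)}+t\big)=f(w_k)$.

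## 3 The upper tail for a single product

Let $P$ be a product of $L$ Gaussian matrices with squared singular values $\lambda_1\ge\dots\ge\lambda_n$. Put $T=\sum_j\lambda_j$, $Y=\ln\lambda_1$ and $a=n/2$.

Let $\theta$ be an independent uniform unit vector, $Z=\|P\theta\|^2$, and $\xi$ the squared overlap of $\theta$ with the top right singular vector. Then $Z$ is a product of $L$ independent $\chi_n^2/n$ variables, and $\xi$ is ${\rm Beta}(\frac12,a-\frac12)$ and independent of the $\lambda_j$. We define
$$K(p)=\ln\mathbb EZ^p=L\ln\frac{\Gamma(a+p)}{a^p\,\Gamma(a)},\qquad F(p)=K(p)-\ln\mathbb E\xi^p=K(p)+\ln\frac{\Gamma(\frac12)\Gamma(a+p)}{\Gamma(\frac12+p)\Gamma(a)}.\tag{3.1}$$
From now on $p$ denotes the largest solution of $pF'(p)-F(p)=\ln m$, and
$$\sigma^2=K''(p),\qquad b=F'(p)-\frac1p\ln\big(\sqrt{2\pi}\,p\sigma\big),\qquad B=\frac{e^b}{m}.\tag{3.2}$$
Thus $me^{F(p)-pb}=\sqrt{2\pi}\,p\sigma$. Appendix B shows that $p$ exists and that $p\sigma\to\infty$. In particular $b=F'(p)+o(\sigma)$.

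### 3.1 Change of measure and triangular form

Let $\mathbb Q$ be the probability measure with density $Z^pe^{-K(p)}$, and put $\rho=\lambda_1\xi/Z\in(0,1]$. The independence of $\xi$ gives, for every function $\phi\ge0$ of the singular values,
$$\mathbb E\,\phi=\frac{\mathbb E[\xi^p\phi]}{\mathbb E\xi^p}=e^{F(p)}\,\mathbb E_{\mathbb Q}\big[\rho^p\lambda_1^{-p}\phi\big].\tag{3.3}$$

Next we follow the vector $\theta$ through the product, rotating its current direction to the first basis vector at each step [13]. The factors become independent block triangular matrices with entries $r_\ell,y_\ell,D_\ell$, and $P$ becomes
$$\begin{pmatrix}r_L&y_L^T\\0&D_L\end{pmatrix}\cdots\begin{pmatrix}r_1&y_1^T\\0&D_1\end{pmatrix}=\begin{pmatrix}r&y^T\\0&D\end{pmatrix},\qquad r^2=Z.\tag{3.4}$$
Here $r_\ell^2\sim\chi_n^2/n$, the entries of $y_\ell$ and $D_\ell$ are $\mathcal N(0,1/n)$, and all are independent. Under $\mathbb Q$ the only change is that $ar_\ell^2$ becomes a Gamma variable of shape $a+p$.

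Write $z=(r,y)$, $M=\|z\|^2$ and $\Delta=\|D\|_{HS}^2$. In this basis $P^TP=zz^T+(0\oplus D^TD)$. Hence $T=M+\Delta$ and $M\le\lambda_1\le T$.

If $v$ is the top eigenvector, the first component of the eigenvalue equation reads $\lambda_1v_1=r\langle z,v\rangle$. Therefore $\rho=\langle z,v\rangle^2/\lambda_1\ge1-\Delta/\lambda_1$. Distinguishing whether or not $\Delta\le T/2$, we obtain
$$\lambda_2/\lambda_1\le2\Delta/T,\qquad 1-\rho\le2\Delta/T .\tag{3.5}$$
Moreover
$$\mathbb E[T-\lambda_1]\le\mathbb E\Delta\le n(1-1/n)^L .\tag{3.6}$$

We need two bounds on the direction $\theta$ under $\mathbb Q$, both valid for every value $p>0$ of the tilt:
$$\mathbb E_{\mathbb Q}[nZ/T]\le1+2p,\qquad \mathbb Q(n\xi\le t)\le\sqrt t .\tag{3.7}$$

For the first, fix the $\lambda_j$ and let $S=\sum_j\lambda_j\gamma_j$ with independent Gamma variables $\gamma_j$ of shape $\frac12$. Then $S$ is distributed as $Z$ times an independent Gamma variable of shape $a$. Integration by parts gives
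$$\mathbb ES^{p+1}=\tfrac12T\,\mathbb ES^p+p\sum_j\lambda_j^2\,\mathbb E[\gamma_jS^{p-1}]\le(\tfrac12+p)\,T\,\mathbb ES^p .$$
Hence $\mathbb E_{\mathbb Q}[Z\,|\,\lambda]\le(\frac12+p)T/(a+p)$.

For the second, note that $Z=\lambda_1\xi+(1-\xi)\bar Z$, where $\bar Z\le\lambda_1$ is independent of $\xi$. The tilt therefore increases $\xi$ stochastically. Without the tilt the bound is the usual one for a coordinate on the sphere.

We can now show that under $\mathbb Q$ the product is almost of rank one. Put
$$q=\tfrac12\min(1,p),\qquad \gamma=\min(1,p)\,L\ln(1+p/a).$$
By eq. (B.1) we have $\gamma\to\infty$, and both $1+p$ and $p\sigma$ are $e^{o(\gamma)}$.

Under $\mathbb Q$ the variables $\Delta$ and $Z$ are independent, and $\Delta$ keeps its law. We use Jensen's inequality, eq. (3.6) and the bound $\psi(x)>\ln(x-\frac12)$ for the digamma function:
$$\mathbb E_{\mathbb Q}\Big(\frac{\Delta}{nZ}\Big)^q\le\Big[(a-\tfrac12)^q\,\frac{\Gamma(a+p-q)}{\Gamma(a+p)}\Big]^L\le\Big(1+\frac p{2a}\Big)^{-qL}.$$
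Together with eq. (3.7) and the Cauchy–Schwarz inequality this yields
$$\mathbb E_{\mathbb Q}(\Delta/T)^{q/2}\le Ce^{-c\gamma}.\tag{3.8}$$
The same holds for any consecutive $L/3$ or more of the factors. From eq. (3.5) we conclude that
$$\mathbb E_{\mathbb Q}(\lambda_2/\lambda_1)^{\min(1,p)}\le Ce^{-c\gamma}.\tag{3.9}$$

We call a variable $V$ negligible if $\mathbb Q(|V|>e^{-c\gamma})\le Ce^{-c\gamma}$ for some $c,C$. Thus $\Delta/T$, $1-\rho$ and $Y-\ln M$ are negligible, and they remain so when multiplied by $1+p$.

### 3.2 A local limit theorem

We split eq. (3.4) into the first $\lfloor L/2\rfloor$ factors, marked by a prime, and the others, marked by two primes. Then $z=r''z'+(0,D'^Ty'')$.

The direction of $y''$ is uniform. Given the primed variables, $r''$ and $\|y''\|$, the ratio $\|D'^Ty''\|^2/(r''^2M')$ therefore has mean
$$\frac{\Delta'}{M'}\cdot\frac{\|y''\|^2}{(n-1)r''^2}.$$
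The first factor is negligible. The second is at most $1/((n-1)\xi'')$. By eq. (3.7) it exceeds $e^{c\gamma}$ with probability at most $Ce^{-c\gamma/2}$, for any $c$. Markov's inequality shows that the ratio is negligible, so that
$$Y=\tilde Y+\text{negligible},\qquad \tilde Y=\ln Z''+\ln M'.\tag{3.10}$$
The two terms of $\tilde Y$ are independent.

Both $\ln Z'$ and $\ln Z''$ are sums of independent, identically distributed log-concave variables. They satisfy the central limit theorem, each with variance asymptotic to $\sigma^2/2$, and their means add up to $K'(p)$. Weak convergence of log-concave densities to a continuous density is uniform [16]. Hence the standardised density of $\ln Z''$ converges uniformly.

Furthermore $\ln M'=\ln Z'-\ln\xi'+\text{negligible}$. Under the measure $\rho'^p\,\mathbb Q$, whose mass tends to one, $\xi'$ is exactly ${\rm Beta}(\frac12+p,a-\frac12)$. Its logarithm has mean $K'(p)-F'(p)$ and variance at most $\psi'(\frac12+p)$, which is $o(\sigma^2)$ by eq. (B.1).

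Convolving the two terms of eq. (3.10), we find that the density of $(\tilde Y-F'(p))/\sigma$ converges uniformly to the standard Gaussian density.

Now let $0<\kappa\le p$ with $\kappa\sigma\to\infty$, and let $x=F'(p)+o(\sigma)$. Then for either sign
$$\mathbb E_{\mathbb Q}\big[\rho^pe^{-\kappa|Y-x|};\ \pm(Y-x)>0\big]=\frac{1+o(1)}{\sqrt{2\pi}\,\kappa\sigma}.\tag{3.11}$$
For arbitrary $x$ the left hand side is at most $C/(\kappa\sigma)$.

Indeed, both statements follow from the uniform convergence if we replace $\rho$ by $1$ and $Y$ by $\tilde Y$. Outside an event of probability $Ce^{-c\gamma}=o(1/(\kappa\sigma))$ we have $\rho^p=1-o(1)$ and $|Y-\tilde Y|\le\eta$, with a deterministic $\eta=o(1/p)=o(\sigma)$. There the integrand lies between $e^{\pm2\kappa\eta}(1+o(1))$ times the replaced integrands at $x\pm\eta$. On the exceptional event it is at most one.

### 3.3 The tail

We insert indicator functions into eq. (3.3). For $\lambda_1$ we use eq. (3.11) with $\kappa=p$. On the event $\lambda_2>e^x$ we use $\lambda_1^{-p}\le e^{-px}(\lambda_2/\lambda_1)^p$ and eq. (3.9).

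This gives our **first main result**. Under assumption (2.2), locally uniformly in $t\in\mathbb R$,
$$m\,\mathbb P\big(\lambda_1>e^{b+t/p}\big)\to e^{-t},\tag{3.12}$$
and uniformly in $x\in\mathbb R$,
$$m\,\mathbb P(\lambda_1>e^x)\le Ce^{-p(x-b)},\qquad m\,\mathbb P(\lambda_2>e^x)\le o(1)\,e^{-p(x-b)}.\tag{3.13}$$
In this section $m$ need not be an integer.

## 4 Singular value statistics of the sum

### 4.1 The scale of the bulk

The largest weights are of order $B$ when $p$ is bounded below. They compete with the total of the others, which is measured by
$$\omega=\mathbb E[T/n;\ Y\le b]\le1 .\tag{4.1}$$
We evaluate $\omega$ in terms of $u=(p-1)\sigma$.

Let $\mathbb Q_1$ be the measure with density $Z$, and put $\sigma_1^2=K''(1)\ge c$. Averaging over $\theta$ gives $\omega=\mathbb Q_1(Y\le b)$. We have $\mathbb Q_1(nZ/T\le t)\le t$, and eq. (3.7) bounds $nZ/T$ from above. Hence under $\mathbb Q_1$
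$$\ln T=\ln n+\ln Z+O_P(1),\qquad (\ln Z-K'(1))/\sigma_1\Rightarrow\mathcal N(0,1).\tag{4.2}$$
Always $Y\le\ln T$. If $\tau\to\infty$, eq. (3.6) shows that $Y=\ln T+o_P(1)$ under $\mathbb Q_1$. With eqs. (B.2) and (B.3) this proves the first two of the following statements, where $\Phi$ is the Gaussian distribution function:
$$\omega\to1\ \ (u\to\infty),\qquad \omega\to\Phi(u_0)\ \ (u\to u_0),\qquad \omega=\frac{(1+o(1))B}{n(1-p)}+o(B)\ \ (u\to-\infty).\tag{4.3}$$

For the third let $p<1$. We integrate the first bound in eq. (3.13), and we apply eqs. (3.3) and (3.9) to $T-\lambda_1\le n\lambda_2$. For all $x$ this gives
$$\mathbb E[\lambda_1;Y\le x]\le\frac{C}{1-p}\,\frac{e^{x-p(x-b)}}m,\qquad \mathbb E[T-\lambda_1;Y\le x]\le o(n)\,\frac{e^{x-p(x-b)}}m .\tag{4.4}$$
If $p$ stays away from $1$, then $\omega=o(B)$, as claimed. If $p\to1$, eqs. (3.3) and (3.11) with $\kappa=1-p$ give $\mathbb E[\lambda_1;Y\le b]\sim Bp/(1-p)$. This completes the proof of eq. (4.3).

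### 4.2 The largest singular values

Let $\Gamma_1<\Gamma_2<\dots$ be the points of a Poisson process of unit rate on $\mathbb R_+$. By eq. (3.13), with probability tending to one the first $k$ weights belong to different blocks. Eq. (3.12) then gives, jointly for any fixed number of indices,
$$p\ln(w_k/B)\Rightarrow-\ln\Gamma_k .\tag{4.5}$$
It remains to decide which of the two estimates in subsection 2.1 applies.

**Suppose first that $B=O(\omega)$.** Then $\liminf p\ge1$ by eq. (4.4), and so $w_1=O_P(\omega)$. We check the other two conditions in eq. (2.6) for the weights $w_j/\omega$.

Call a block regular if its value of $Y$ is at most $b$. The number of irregular blocks is $O_P(1)$. The regular blocks contribute to $W$ a variable of mean $\omega$. Since $T^2\le n\sum_j\lambda_j^2$, its variance is at most
$$V=\frac1n\,\mathbb E\sum_{\rm regular}w_j^2 .$$
There are three cases.

- If $B=o(\omega)$, then $V\le B\omega=o(\omega^2)$. The irregular blocks add $O_P(w_1)=o_P(\omega)$ to $W$.
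- If $B\asymp\omega$ and $p\le3$, fix $\delta>0$. By eq. (3.13) the mean number of weights above $\delta B$ is $o(n)$. Thus $V\le\delta B\omega+o(B^2)$, and so $V=o(\omega^2)$. Again by eq. (3.13), the second largest weight of every block is $o_P(B)$, uniformly over the blocks. The irregular blocks therefore add $o_P(\omega)$ to $W$.
- If $B\asymp\omega$ and $p\ge3$, then $\omega\to1$ and $m\asymp e^b$, and no truncation is needed. Jensen's inequality gives $\mathbb ET^2\le n^2e^{K(2)}$, and $K(2)\le K'(2)$ because $K(1)=0$. By eq. (B.2), $\frac1n\mathbb E\sum_jw_j^2\le ne^{K'(2)}/m\to0$. This also bounds the variance of $W$.

In the first two cases the irregular blocks add at most $w_1\,o_P(\omega)$ to $\frac1n\sum_jw_j^2$. Hence in all cases eq. (2.7) gives $s_k(X)/\sqrt\omega-f(w_k/\omega)\to0$.

**Now suppose that $B/\omega\to\infty$.** If $p\to\infty$, then $\omega\to1$ and $w_k/B\to1$. Since $W=O_P(1)$, eq. (2.5) gives $s_k(X)=\sqrt{w_k}+O_P(1)$.

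If $p$ is bounded, we show that $W_k=o_P(w_k)$. Choose $t<0$ such that $w_k>Be^{t/p}$ with probability close to one, and put $x=b+t/p$. The blocks with $Y\le x$ contribute $o(Be^{t/p})$ to $W$ in the mean. For $p\ge\frac12$ this follows from $\omega=o(B)$, and for $p\le\frac12$ from eq. (4.4).

There are $O_P(1)$ other blocks. Their leading weights contribute $O_P(w_k/n)$ to $W_k$. By eq. (3.13) all their further weights are below $Be^{t'/p}$ with probability tending to one, for any fixed $t'$. Letting $t'\to-\infty$ proves the claim, and eq. (2.5) applies.

We arrive at our **second main result**. Assume (2.2), with $p$ and $B$ given by eq. (3.2) and $\omega$ by eqs. (4.1) and (4.3). Then, jointly for any fixed number of indices $k$,
$$\begin{aligned}
&\text{(i)}&&B/\omega\to0:&& s_k(X)/\sqrt\omega\to2,\\
&\text{(ii)}&&B/\omega\to\chi\in(0,\infty),\ p\to\alpha\in[1,\infty]:&& s_k(X)/\sqrt\omega\Rightarrow f\big(\chi\,\Gamma_k^{-1/\alpha}\big),\\
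&\text{(iii)}&&B/\omega\to\infty:&& s_k(X)^2/w_k\to1 .
\end{aligned}\tag{4.6}$$
Every sequence of parameters has a subsequence of one of these types. In case (iii), if $p\to\infty$ then $s_k(X)^2/B\to1$. If $B/(\omega(1+p)^2)\to\infty$, which is automatic in case (iii) for bounded $p$, then
$$p\ln\big(s_k(X)^2/B\big)\Rightarrow-\ln\Gamma_k .$$
For $p\to\alpha\in(0,\infty)$ the largest squared singular value thus has a Fréchet law of index $\alpha$.

Let us extract the exponent. For all sequences satisfying (2.2),
$$2\ln s_1(X)=o_P(\tau+\ln n)+\begin{cases}\ln n-\big(\sqrt{\ln m}-\sqrt\tau\big)^2,&\sqrt{\ln m}\le\sqrt\tau+\sqrt{\ln n},\\ 0,&\text{otherwise.}\end{cases}\tag{4.7}$$
Moreover $s_1(X)\to2$ if $\ln m\ge(1+\delta)(\sqrt\tau+\sqrt{\ln n})^2$ for a fixed $\delta>0$.

To derive this we note that $2\ln s_1(X)=\max(\ln w_1,\ln\omega)+O_P(1)$, and that $\ln w_1=\ln B+o_P(\tau)$ because $1/p=o(\sigma)$.

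If $\ln m=O(\tau+\ln n)$, eq. (B.4) evaluates $p$ and $\ln B$. When $\lim p<1$ we are in case (iii), and when $\lim p>1$ we have $\omega\to1$. When $p\to1$ we have $\ln B=\ln n+o(\tau)$ and $\omega\le1$. This gives both claims.

If $\ln m\gg\tau+\ln n$, then $p\to\infty$ and $\omega\to1$. Also $\mathbb P(w_1>\delta)\le n^2e^{2\tau}/(\delta^2m)\to0$, so we are in case (i).

For $\ln m\le\tau$, eq. (4.7) is the free energy of [10] plus $\ln n$, without their two growth conditions.

### 4.3 The spectral density

Let $\pi$ be the Marchenko–Pastur law on $[0,4]$, and put
$$v=\frac{\ln(m/n)-K'(1)}{\sigma_1},\qquad K'(1)\sim\tau,\quad\sigma_1^2\sim2\tau .$$
Assume that $v\to v_0\in[-\infty,\infty]$, and that $\tau\to\infty$ if $v_0\ne\infty$.

For fixed $\delta>0$ consider the contribution to $W$ of the weights below $\delta$. By eq. (3.6) its mean lies between $\mathbb Q_1(\lambda_1\le\delta m)$ and this probability plus $(1-1/n)^L$, and it is at most one. By eq. (4.2) the mean tends to $\Phi(v_0)$ for every $\delta$. The variance is at most $\delta$.

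Comparing the thresholds $\delta$ and $1/\delta$, the mean number of weights between them is $o(n)$. The mean number above $1/\delta$ is at most $\delta n$. We let $\delta\to0$ slowly and use eq. (A.3). It follows that $\Sigma$ equals $\Phi(v_0)I$, up to a matrix of norm $o_P(1)$ and a matrix of rank $o_P(n)$.

Next assume that $\tau\to\infty$ and $\ln(m/n)/\tau\to\alpha^2\in(0,1)$. We apply section 3 with $m/n$ in place of $m$, and denote the resulting parameters by $\hat p$ and $\hat b$. Then $\hat p\to\alpha$. We divide the weights by $\hat B=e^{\hat b}/m$.

By eq. (3.12), the number of leading weights of the blocks that exceed $x$ is $nx^{-\alpha}(1+o_P(1))$. By eq. (4.4), those below $\delta$ contribute at most $C_\alpha\delta^{1-\alpha}+o(1)$ to the mean normalised trace. By eqs. (3.6) and (B.4), all non-leading weights together contribute at most
$$m\,e^{-L/n-\hat b}=e^{\tau(\alpha^2-2\alpha+o(1))}\to0 .$$

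We apply the Marchenko–Pastur theorem [17] to the leading weights in $[\delta,1/\delta]$ and then let $\delta\to0$. The discarded parts have small normalised trace or small relative rank. Hence the spectral law of $\Sigma/\hat B$ tends to the positive free stable law $\mathfrak s_\alpha$ [18]. Its Stieltjes transform $g(z)=\int(x-z)^{-1}d\mathfrak s_\alpha(x)$ solves
$$z=-\frac1g+\int_0^\infty\frac{\alpha x^{-\alpha}\,dx}{1+xg}.$$

Finally, if the spectral law of $\Sigma$ converges to $\mathfrak m$, then that of $G\Sigma G^T$ converges to the free multiplicative convolution $\pi\boxtimes\mathfrak m$ [19].

This yields our **third main result**. Under the two sets of assumptions above, respectively, the following empirical spectral laws converge weakly in probability:
$$X^TX:\quad\pi\ \text{dilated by }\Phi(v_0),\qquad\qquad X^TX/\hat B:\quad\pi\boxtimes\mathfrak s_\alpha .\tag{4.8}$$

The scaling $\tau=\nu\ln n$, $m=n^\mu$ with fixed $\mu,\nu>0$ displays the transitions side by side.

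| Range | Spectral density | Largest singular values |
|---|---|---|
| $\mu>(1+\sqrt\nu)^2$ | $\pi$ | $s_k\to2$ |
| $1+\nu<\mu<(1+\sqrt\nu)^2$ | $\pi$ | Poisson |
| $1<\mu<1+\nu$ | $\pi\boxtimes\mathfrak s_\alpha$ after rescaling, $\alpha^2=(\mu-1)/\nu$ | Poisson |
| $\mu\le1$ | point mass at $0$ without rescaling | Poisson |

In the last three rows $s_k^2=n^{1-(\sqrt\mu-\sqrt\nu)^2+o(1)}$, and the Fréchet index is $\sqrt{\mu/\nu}$. This exponent is analytic across the freezing point $\mu=\nu$ of the random energy model.

## 5 Application to telecommunication

Consider $n$ transmitting and $n$ receiving antennas, connected by $m$ independent paths with $N-1$ layers of $n$ scatterers each. The channel matrix is then given by eq. (2.1). At signal-to-noise ratio $\zeta$ the mutual information is $\ln\det(I+\zeta X^TX)$.

Since $\mathbb E\,{\rm Tr}\,X^TX=n$, the function $\ln(1+\zeta x)$ is uniformly integrable against the mean spectral law. Under the first set of assumptions in subsection 4.3, eq. (4.8) therefore gives
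$$\frac1n\,\mathbb E\ln\det(I+\zeta X^TX)\to\int\ln\big(1+\zeta\,\Phi(v_0)\,x\big)\,d\pi(x).\tag{5.1}$$
For $\tau\to\infty$, about $ne^{(1+o(1))\tau}$ paths are thus needed to recover the rate per antenna of a direct Gaussian channel. The beamforming gain $s_1(X)^2$ only falls to its direct-channel value $4$ at the larger threshold in eq. (4.7).

## 6 Conclusions and open questions

We have determined the largest singular values of a sum of products of real Gaussian matrices for all $m,n\to\infty$ with $N/n$ bounded below. Their transition differs from that of the spectral density, and both differ from the freezing transition of the random energy model.

For shallow products, $3\le N=o(n)$, our method gives a partial answer. Eq. (3.3) implies $\mathbb E\lambda_1^p\le e^{F(p)}$ for every $p>0$, and at $p=n/N$ the right hand side is at most $(CN)^p$. Hence $\mathbb P(w_1>\delta)\le m\,(CN/\delta m)^{n/N}$. The variance of $W$ is at most $e^{2\tau}/m$. By eq. (2.7) we find $s_k(X)\to2$ whenever $\ln(m/N)\gg1+\tau\ln N$. The remaining window, in which $N=o(n)$ and $m\le N^{1+o(1)}$, is not covered here.

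We have also not identified the fluctuations around the limit in case (i). The same applies to cases (ii) and (iii) when $p\to\infty$ and $B=O(p^2)$. Non-Gaussian factors would require a substitute for the exact identity (3.3).

## Appendix A Some Gaussian inequalities

Let $A$ be a fixed matrix. Let $G$ have $n$ rows, and let $G$ and the vectors $g\in\mathbb R^n$, $g'$ have independent $\mathcal N(0,1/n)$ entries. The Slepian–Gordon comparison [20] gives
$$\mathbb E\|GA\|\le\mathbb E\max_{\|x\|=1}\big(\|Ax\|\,\|g\|+\langle g',Ax\rangle\big).\tag{A.1}$$
It follows by comparing the processes $\langle u,GAx\rangle+g_0\|Ax\|$ and $\|Ax\|\langle g,u\rangle+\langle g',Ax\rangle$ over unit vectors $u,x$, with one more $\mathcal N(0,1/n)$ variable $g_0$. They have equal variances, and the first has the larger covariances.

The standard deviation of $\|GA\|$ is at most $\|A\|/\sqrt n$. Thus
$$\|GA\|\le\|A\|+O_P\big(\|A\|_{HS}/\sqrt n\big).\tag{A.2}$$
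Bernstein's inequality and a net of the sphere [20] give, with probability at least $1-2e^{-n}$,
$$\Big\|\sum_jw_jh_jh_j^T-WI\Big\|\le C\big(\sqrt{w_1W}+w_1\big).\tag{A.3}$$

## Appendix B Estimates at the saddle point

We use $\psi'(x)\asymp1/x$ and $\psi(x)=\ln x+O(1/x)$ for $x\ge\frac12$. In particular $\sigma^2\asymp L/(a+p)$. We have
$$pF'(p)-F(p)=\int_0^ps\big[(L+1)\psi'(a+s)-\psi'(\tfrac12+s)\big]\,ds .$$
The integrand tends to $L$ as $s\to\infty$, so the largest root $p$ exists. The integral is at most $Cp^2\sigma^2$, and hence $p\sigma\to\infty$.

Next we claim that
$$\gamma\to\infty,\qquad \ln(1+p)+\ln(p\sigma)=o(\gamma),\qquad (1+p)\sigma^2\to\infty .\tag{B.1}$$
There are three ranges to check.

- For $p\le1$ we have $\gamma\asymp p^2\sigma^2$.
- For $1\le p\le a$ we have $\gamma\asymp p\sigma^2$ and $\sigma\ge c$, so that $p$ and $p\sigma$ are $O(\gamma)$.
- For $p\ge a$ we have $\gamma\ge L\ln2$, $\ln p\le\ln a+\gamma/L$ and $p\sigma^2\asymp L$.

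From eq. (3.2) we obtain
$$b=K'(p)+\ln\frac{a+p}{1+p}+O(1)+o(\sigma).$$
For $p\ge3$ we have $K'(p)-K'(2)\ge c\gamma$ and $\sigma^2\le\sigma_1^2\le C\gamma$. Therefore
$$b-\ln n-K'(2)\ge c\gamma,\qquad \gamma/\sigma_1\to\infty\qquad(p\ge3).\tag{B.2}$$
For $p\le3$ we have $\sigma\to\infty$, and $K''\sim\sigma^2$ uniformly on $[0,3]$. Therefore
$$\big(b-\ln n-K'(1)\big)/\sigma_1=(1+o(1))\,u+o(1)\qquad(p\le3).\tag{B.3}$$

Finally let $\ln m=o(nN)$. The integral above is at least $c_\delta nN$ for $p\ge\delta a$, so $p=o(n)$. Then $K''\sim2\tau$ uniformly on $[0,p]$, and $K'(0)\sim-\tau$. The term $\psi'(\frac12+s)$ contributes $O(\min(p,p^2))=o(\tau p^2)$ to the integral, by eq. (B.1). We conclude that
$$p\sim\sqrt{\frac{\ln m}\tau},\qquad \ln B=\ln n-\big(\sqrt{\ln m}-\sqrt\tau\big)^2+o\big(\tau+\sqrt{\tau\ln m}\big).\tag{B.4}$$
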